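\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Walsh Sparse Bounds by Telescoping]{A Telescoping Proof of the Endpoint Sparse Bounds for Walsh--Marcinkiewicz Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the endpoint sparse bounds of Chen, Culiuc, Di~Plinio, Lacey and Ou for Walsh--Fourier multipliers of Marcinkiewicz type and for Walsh--Littlewood--Paley square functions. The multi-frequency Calder\'on--Zygmund decomposition is replaced by the Cauchy--Schwarz inequality and a telescoping sum. Their theorem also asserts bounds for the $r$th powers of the square functions, $1<r\le 2$. We show that these are false outside the martingale case, and we prove the sharp substitute.
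\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We revisit the main theorem of Chen, Culiuc, Di~Plinio, Lacey and Ou \cite{CCDLO}. It answers, in the Walsh model, two questions of Lerner \cite[\S5.2]{Lerner} on sparse bounds for the Littlewood--Paley square function and for Marcinkiewicz multipliers. One part of that theorem is false as stated. We give a short proof of all the rest, a counterexample to that part, and the inequality which takes its place.

Functions on $[0,1)$ are taken to be bounded and real valued; complex functions can be split into real and imaginary parts. Frequencies lie in $\N=\{0,1,2,\dots\}$, and frequency intervals are intervals of integers. With $w_n$ the Walsh functions and $\widehat f(n)=\av{f,w_n}$, put
\[
T_mf=\sum_{n\in\N}m(n)\widehat f(n)w_n,\qquad T_A=T_{\one_A},\qquad
S_\Omega f=\Bigl(\sum_{\omega\in\Omega}|T_\omega f|^2\Bigr)^{1/2}.
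\]
For an integer $\lambda\ge2$, the square function $S_\lambda$ is $S_\Omega$ with $\Omega$ made of $\{0\}$ and the intervals $[\lambda^{k-1},\lambda^k)$, $k\geq1$. For $\lambda=2$ these are the \emph{blocks} $B_0=\{0\}$ and $B_k=[2^{k-1},2^k)$.

If $\phi$ is a Young function (convex, increasing, $\phi(0)=0$) and $I\subset[0,1)$ is an interval, let
\[
\av f_{I,\phi}=\inf\Bigl\{t>0:\int_I\phi(|f|/t)\le|I|\Bigr\}.
\]
We write $\av f_{I,q}$ when $\phi(t)=t^q$, and $\av f_I$ when $q=1$. The function $\psi_2(t)=t\sqrt{\log(2+t)}$ gives the space $L(\log L)^{1/2}$.

\begin{definition}[Sparse bounds]
Fix $0<c\le\frac12$. A collection $\mathcal S$ of subintervals of $[0,1)$ is \emph{sparse} if there are disjoint sets $F_I\subset I$, $I\in\mathcal S$, with $|F_I|\ge c|I|$. Let $\|T\|_{r,\phi,\psi}$ be the least $C$ such that, for all $f$ and $g$,
\[
\av{(Tf)^r,g}\le C\sup_{\mathcal S\text{ sparse}}\sum_{I\in\mathcal S}|I|\,\av f_{I,\phi}^r\av g_{I,\psi}.
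\]
The index $r$ is omitted when $r=1$. Other values of $r$ are used only for square functions.
\end{definition}

\begin{definition}[Multiplier classes]
The \emph{Marcinkiewicz norm} $\|m\|_M$ is $\|m\|_\infty$ plus the supremum over $k$ of the variation of $m$ on $B_k$. An \emph{$R_{q,1}$ atom} is a function $J^{-1/q}\sum_{\omega\in\Omega}\one_\omega$, where $J\geq1$ is an integer and $\Omega$ is a collection of disjoint intervals, each inside a block, with at most $J$ in any block. The norm $\|m\|_{R_{q,1}}$ is the infimum of $\sum_i|c_i|$ over all representations $m=\sum_ic_im_i$ with atoms $m_i$.
\end{definition}

The classes $R_{q,1}$ are variants of those used by Tao and Wright \cite{TW}. Implied constants below are absolute, except that they may depend on $c$ in the lower bounds.

\begin{theorem}[\cite{CCDLO}]\label{t:main}
For all integers $\lambda\ge2$ and all multipliers $m$,
\begin{align}
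\|S_\lambda\|_{\psi_2,1}&\lesssim1,\label{e:S}\\
\|S_2\circ T_m\|_{\psi_2,1}&\lesssim\|m\|_M,\label{e:ST}\\
\|T_m\|_{\psi_2,q}&\lesssim\frac{\|m\|_{R_{q,1}}}{\sqrt{q-1}},\qquad1<q\le2.\label{e:T}
\end{align}
Moreover, some multiplier with $\|m\|_M\le2$ satisfies
\begin{equation}\label{e:lower}
\|T_m\|_{q,q}\gtrsim\frac1{q-1},\qquad1<q<2.
\end{equation}
\end{theorem}

The main theorem of \cite{CCDLO} consists of Theorem~\ref{t:main} and the further assertion that \eqref{e:S} and \eqref{e:ST} hold for the norms $\|\cdot\|_{r,\psi_2,1}$, $1<r\le2$. The next result decides that assertion.

\begin{theorem}\label{t:r}
Let $1<r\le2$ and $1<q\le2$.
\begin{enumerate}
\item[(a)] If $\lambda$ is a power of $2$, then $\|S_\lambda\|_{r,\psi_2,1}\lesssim1$.
\item[(b)] If $S=S_\lambda$, or $S=S_2\circ T_m$ with $\|m\|_M\le2$, then $\|S\|_{r,\psi_2,q}\lesssim(q-1)^{1-r}$.
\item[(c)] The reverse inequality $\|S\|_{r,\psi_2,q}\gtrsim(q-1)^{1-r}$ holds for $S_\lambda$ whenever $\lambda$ is not a power of $2$, and for $S_2\circ T_m$ with one fixed $m$, $\|m\|_M\le2$. For these operators, $\|S\|_{r,\psi_2,1}=\infty$.
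\end{enumerate}
\end{theorem}

Thus every case of the theorem in \cite{CCDLO} is either proved or disproved here. The difficulty with $r>1$ arises in the proof of \cite[Proposition 5.1]{CCDLO}, where the $r$th power of the square function of a sum is bounded by the sum of the $r$th powers. For $r=1$ this is the triangle inequality, but for $r>1$ there are cross terms. The sharp $A_p$ estimates in \cite{CCDLO} are derived from the case $r=3/2$, so they need another argument. We make no claim about them.

The proof in \cite{CCDLO} applies a multi-frequency Calder\'on--Zygmund decomposition, in the manner of Nazarov, Oberlin and Thiele \cite{NOT} and of Do and Lacey \cite{DL}. It then changes the multiplier on each bad interval and recurses. The square functions require a second recursion and an analysis of tiles. The Fourier analogues of the bounds with $r=1$ were obtained, for very general singular sets, by Bakas, Ciccone, Di~Plinio, Fraccaroli, Parissis and Vitturi \cite{BCDFPV}, through a projection lemma based on Gabor expansions. We treat only the Walsh case.

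Our argument is the following. Let $m$ be a step function, and let $e_f(I)$ be the energy that $f$ has on a dyadic interval $I$ at frequencies within about $|I|^{-1}$ of a jump of $m$. Zygmund's inequality bounds $e_f(I)$ by an average of $f$ on $I$. When $I$ is halved the energy grows by an amount $\delta e_f(I)\geq0$, and Cauchy--Schwarz gives
\[
|\av{T_mf,g}|\le\|m\|_\infty\sum_I\sqrt{\delta e_f(I)\,\delta e_g(I)}.
\]
Between two stopping times the increments telescope, and this is the sparse bound. The square functions differ only in the energy attached to $g$. There are no good and bad parts, induced multipliers, tiles or weak type estimates.

The idea of applying Zygmund's inequality at the jumps of $m$ comes from \cite{CCDLO}, and its invariance under rescaling is the multiscale Zygmund property of \cite{BCDFPV}. Our energies are norms of phase plane projections, as in \cite{Thiele}. The stopping time is the standard one; see \cite{Lacey,LLO,DFPR} for related routes to sparse bounds. What we add to the proof of Theorem~\ref{t:main} is the observation that the nesting of these projections makes the decomposition unnecessary.

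The energies are defined in \S\ref{s:walsh}, and the two key lemmas are in \S\ref{s:key}. We deduce \eqref{e:T} in \S\ref{s:mult}, and \eqref{e:S} and \eqref{e:ST} in \S\ref{s:square}. The upper bounds of Theorem~\ref{t:r} are in \S\ref{s:r}, and all lower bounds are in \S\ref{s:lower}.

\section{Walsh Analysis}\label{s:walsh}

\subsection{The Walsh system and localization}
Let $\rho_j(x)=(-1)^{\lfloor2^{j+1}x\rfloor}$. If $n=\sum_jn_j2^j$ in binary, then $w_n=\prod_j\rho_j^{n_j}$. These functions are an orthonormal basis of $L^2(0,1)$. Let $\D_s$ be the dyadic subintervals of $[0,1)$ of length $2^{-s}$, let $\D=\bigcup_{s\geq 0}\D_s$, and let $I_\pm$ be the halves of $I$. The projection $T_{[0,2^s)}$ averages over the intervals of $\D_s$.

Put $\pi_s(n)=\lfloor2^{-s}n\rfloor$. An \emph{$s$-set} is a union of fibers $[2^sl,2^s(l+1))$ of $\pi_s$. For $I\in\D_s$, let $f^I(x)=f(\min I+2^{-s}x)$, $0\le x<1$. From the definition, $(w_n)^I=\pm w_{\pi_s(n)}$. So if $A$ is an $s$-set, the identity $(T_Af)^I=T_{\pi_sA}(f^I)$ holds for every Walsh function, and hence for every $f$. By Parseval's identity,
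\begin{equation}\label{e:local}
\int_I|T_Af|^2=|I|\sum_{l\in\pi_sA}\bigl|\widehat{f^I}(l)\bigr|^2,\qquad I\in\D_s,\quad A\text{ an $s$-set}.
\end{equation}
In particular, \emph{the left side is an additive function of the $s$-set $A$}.

\subsection{Zygmund's Inequality}
Call $\Xi\subset\N$ \emph{$J$-lacunary}, where $J\ge1$, if it has at most $J$ points in each block. Then $\pi_s\Xi$ is also $J$-lacunary, because $\pi_s^{-1}B_k=B_{k+s}$ for $k\ge1$. The next lemma is classical, and we include a proof to track the constants.

\begin{lemma}\label{l:Z}
If $\Xi$ is $J$-lacunary and $1<q\le2$, then
\[
\|T_\Xi f\|_2\lesssim\sqrt J\,\|f\|_{\psi_2},\qquad
\|T_\Xi f\|_2\le\frac{J^{\frac1q-\frac12}}{\sqrt{q-1}}\,\|f\|_q.
\]
\end{lemma}

\begin{proof}
We may assume that $\Xi$ is finite. Let $F=T_\Xi f$, $F_k=T_{B_k}F$ and $p\ge2$. Since $\|F_k\|_\infty\le\sqrt J\|F_k\|_2$, we have $\|F_k\|_p\le J^{\frac12-\frac1p}\|F_k\|_2$. Recall the two-point inequality of Bonami \cite{Bonami}: for real $a,b$,
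\[
\tfrac12|a+b|^p+\tfrac12|a-b|^p\le\bigl(a^2+(p-1)b^2\bigr)^{p/2}.
\]
On each interval of $\D_{k-1}$ the function $G=F_0+\dots+F_{k-1}$ is constant, while $F_k$ takes opposite constant values on the two halves. Hence
\[
\|G+F_k\|_p^2\le\|G^2+(p-1)F_k^2\|_{p/2}\le\|G\|_p^2+(p-1)\|F_k\|_p^2.
\]
By induction, $\|F\|_p\le\sqrt{p-1}\,J^{\frac12-\frac1p}\|F\|_2$. Now $\|F\|_2^2=\av{f,F}$. The second claim follows from H\"older's inequality with $p=q'$. The first follows from the standard duality of $L(\log L)^{1/2}$ and $\exp(L^2)$, in the form $|\av{f,F}|\lesssim\|f\|_{\psi_2}\sup_{p\ge2}p^{-1/2}\|F\|_p$.
\end{proof}

\subsection{Energies}
An \emph{energy} is a function $e:\D\to[0,\infty)$ whose increments
\[
\delta e(I)=e(I_-)+e(I_+)-e(I)
\]
are all nonnegative. Given a nonempty set $\Xi\subset\N$, let $\Xi_0=\varnothing$, and for $s\ge1$ let $\Xi_s$ be the smallest $s$-set containing $\Xi$. These sets increase to $\N$. Define
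\[
e_f^\Xi(I)=\int_I|T_{\Xi_s}f|^2,\qquad I\in\D_s.
\]
Both $\Xi_s$ and $\Xi_{s+1}$ are $s$-sets, so additivity shows that this is an energy, with
\begin{equation}\label{e:incr}
\delta e_f^\Xi(I)=\int_I|T_{\Xi_{s+1}\setminus\Xi_s}f|^2,\qquad I\in\D_s.
\end{equation}
By \eqref{e:local}, $e_f^\Xi(I)\le|I|\,\|T_{\pi_s\Xi}(f^I)\|_2^2$. For $J$-lacunary $\Xi$, Lemma~\ref{l:Z} therefore gives
\begin{equation}\label{e:size}
e_f^\Xi(I)\lesssim J\,|I|\av f_{I,\psi_2}^2,\qquad
e_f^\Xi(I)\le\frac{J^{\frac2q-1}}{q-1}\,|I|\av f_{I,q}^2.
\end{equation}
For finite $\Xi$, the trivial bound on Walsh coefficients gives
\begin{equation}\label{e:finite}
e_f^\Xi(I)\le\#\Xi\cdot|I|\av f_I^2.
\end{equation}

\section{The Key Estimates}\label{s:key}

The first lemma bounds our bilinear forms by increments of energies.

\begin{lemma}\label{l:CS}
Let $\Omega$ be a nonempty collection of disjoint finite intervals in $\N$. Put $\partial\omega=\{\min\omega,\max\omega\}$ and $\Xi=\bigcup_{\omega\in\Omega}\partial\omega$. For all functions $f$, $g$ and $g_\omega$,
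\begin{align}
\sum_{\omega\in\Omega}|\av{T_\omega f,g}|&\le\sum_{I\in\D}\Bigl(\delta e_f^\Xi(I)\,\delta e_g^\Xi(I)\Bigr)^{1/2},\label{e:CS1}\\
\sum_{\omega\in\Omega}|\av{T_\omega f,g_\omega}|&\le\sum_{I\in\D}\Bigl(\delta e_f^\Xi(I)\sum_{\omega\in\Omega}\delta e_{g_\omega}^{\partial\omega}(I)\Bigr)^{1/2}.\label{e:CS2}
\end{align}
\end{lemma}

\begin{proof}
Let $\omega[s]=\omega\cap(\Xi_{s+1}\setminus\Xi_s)$. An interval which misses $\partial\omega$ is either disjoint from $\omega$, or lies inside $\omega$ and misses $\Xi$. Applied to the fibers of $\pi_s$, this shows that
\[
\omega[s]\text{ is an $s$-set},\qquad\omega\cap\Xi_s=\omega\cap(\partial\omega)_s.
\]
(For $s=0$ both statements are trivial.) The sets $\omega[s]$, $s\ge0$, partition $\omega$, so
\[
\av{T_\omega f,g_\omega}=\sum_{s\ge0}\sum_{I\in\D_s}\int_IT_{\omega[s]}f\cdot T_{\omega[s]}g_\omega.
\]
For fixed $I\in\D_s$, Cauchy--Schwarz gives
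\[
\sum_\omega\Bigl|\int_IT_{\omega[s]}f\cdot T_{\omega[s]}g_\omega\Bigr|
\le\Bigl(\sum_\omega\int_I|T_{\omega[s]}f|^2\Bigr)^{1/2}\Bigl(\sum_\omega\int_I|T_{\omega[s]}g_\omega|^2\Bigr)^{1/2}.
\]
The $\omega[s]$, $\omega\in\Omega$, are disjoint $s$-sets inside $\Xi_{s+1}\setminus\Xi_s$. By additivity and \eqref{e:incr}, the first sum on the right is at most $\delta e_f^\Xi(I)$. If every $g_\omega$ equals $g$, the second is likewise at most $\delta e_g^\Xi(I)$, which proves \eqref{e:CS1}. In general $\omega[s]\subset(\partial\omega)_{s+1}\setminus(\partial\omega)_s$, so each term of the second sum is at most $\delta e_{g_\omega}^{\partial\omega}(I)$. This proves \eqref{e:CS2}.
\end{proof}

The second lemma sums the increments. Write $\Lambda_{\phi,\psi}(f,g)$ for the supremum of $\sum_{Q\in\mathcal S}|Q|\av f_{Q,\phi}\av g_{Q,\psi}$ over collections $\mathcal S\subset\D$ which are sparse with $c=\frac12$.

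\begin{lemma}\label{l:stop}
Let $\phi,\psi$ be Young functions, and let $e,\tilde e$ be energies with
\[
e(I)\le\alpha^2|I|\av f_{I,\phi}^2,\qquad\tilde e(I)\le\beta^2|I|\av g_{I,\psi}^2,\qquad I\in\D.
\]
Then $\sum_{I\in\D}\bigl(\delta e(I)\,\delta\tilde e(I)\bigr)^{1/2}\le64\,\alpha\beta\,\Lambda_{\phi,\psi}(f,g)$.
\end{lemma}

\begin{proof}
The stopping intervals of $Q\in\D$ are the maximal dyadic $I\subset Q$ for which at least one of the inequalities
\begin{equation}\label{e:stop}
\av f_{I,\phi}\le4\av f_{Q,\phi},\qquad\av g_{I,\psi}\le4\av g_{Q,\psi}
\end{equation}
fails. If the first fails, then $a=\av f_{Q,\phi}>0$, and by convexity
\[
|I|\le\int_I\phi\bigl(|f|/(4a)\bigr)\le\frac14\int_I\phi(|f|/a).
\]
Such intervals have total length at most $|Q|/4$, and the same holds for $g$. So the collection $\mathcal S$ generated from $[0,1)$ by repeatedly taking stopping intervals is sparse with $c=\frac12$. For $Q\in\mathcal S$, let $\mathcal T_Q$ consist of those $I\in\D$ for which $Q$ is the smallest member of $\mathcal S$ containing $I$. These trees partition $\D$, and \eqref{e:stop} holds for all $I\in\mathcal T_Q$.

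Let $\mathcal T$ be the set of $I\in\mathcal T_Q$ with $|I|\ge2^{-N}|Q|$. Let $\mathcal L$ consist of the halves of members of $\mathcal T$ which are not themselves in $\mathcal T$. Then $\mathcal L$ partitions $Q$. By convexity, halving an interval at most doubles $\av f_{I,\phi}$, so $\av f_{L,\phi}\le8\av f_{Q,\phi}$ for $L\in\mathcal L$. The sum of $\delta e$ over $\mathcal T$ telescopes to $\sum_{L\in\mathcal L}e(L)-e(Q)$. Letting $N\to\infty$, we get
\begin{equation}\label{e:tree}
\sum_{I\in\mathcal T_Q}\delta e(I)\le64\,\alpha^2|Q|\av f_{Q,\phi}^2.
\end{equation}
The corresponding bound holds for $\tilde e$. Apply Cauchy--Schwarz on each $\mathcal T_Q$ and sum over $Q\in\mathcal S$.
\end{proof}

\section{Sparse Bounds for Multipliers}\label{s:mult}

\begin{proof}[Proof of \eqref{e:T}]
By the triangle inequality, it is enough to consider an atom $m=J^{-1/q}\sum_{\omega\in\Omega}\one_\omega$. Its set of endpoints $\Xi$ is $2J$-lacunary. Use \eqref{e:CS1} and Lemma~\ref{l:stop}, with the first bound in \eqref{e:size} for $f$ and the second for $g$:
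\[
|\av{T_mf,g}|\lesssim J^{-\frac1q}\cdot J^{\frac12}\cdot\frac{J^{\frac1q-\frac12}}{\sqrt{q-1}}\,\Lambda_{\psi_2,q}(f,g)
=\frac{\Lambda_{\psi_2,q}(f,g)}{\sqrt{q-1}}.\qedhere
\]
\end{proof}

\section{The Square Function Bounds}\label{s:square}

Let $\Omega$ be as in Lemma~\ref{l:CS}, and suppose that its set of endpoints is $2$-lacunary. We claim that
\begin{equation}\label{e:SO}
\av{S_\Omega f,|g|}\lesssim\Lambda_{\psi_2,1}(f,g).
\end{equation}
Put $g_\omega=|g|\,T_\omega f/S_\Omega f$, with $g_\omega=0$ where $S_\Omega f=0$. The left side of \eqref{e:SO} is $\sum_\omega\av{T_\omega f,g_\omega}$, and $\sum_\omega g_\omega^2\le g^2$. By \eqref{e:finite} and Minkowski's inequality, the energy $\tilde e=\sum_\omega e_{g_\omega}^{\partial\omega}$ satisfies
\[
\tilde e(I)\le2|I|\sum_\omega\av{g_\omega}_I^2\le2|I|\av g_I^2.
\]
So \eqref{e:SO} follows from \eqref{e:CS2}, \eqref{e:size} and Lemma~\ref{l:stop}.

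\begin{proof}[Proof of \eqref{e:S}]
Apart from $0$, the endpoints form the sequences $\lambda^{k-1}$ and $\lambda^k-1$, $k\geq1$. Each sequence at least doubles at every step, so it has at most one term in any block. Thus \eqref{e:SO} applies.
\end{proof}

\begin{proof}[Proof of \eqref{e:ST}]
We use the usual averaging argument. Let $\|m\|_M=1$. Taking successive differences, write
\[
m\one_{B_k}=\sum_{a\in B_k}c_a\one_{[a,2^k)},\qquad\sum_{a\in B_k}|c_a|\le1.
\]
Choose independent random points $a_k\in B_k$ with $\mathbb P(a_k=a)\ge|c_a|$, and let $\Omega=\{[a_k,2^k):k\ge0\}$. Then $|T_{B_k}T_mf|\le\mathbb E|T_{[a_k,2^k)}f|$. By Minkowski's inequality, $S_2T_mf\le\mathbb E\,S_\Omega f$. Now \eqref{e:SO} applies to every $\Omega$, and its right side does not depend on $\Omega$.
\end{proof}

This completes the proof of the upper bounds in Theorem~\ref{t:main}.

\section{Higher Powers of the Square Functions}\label{s:r}

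\begin{proof}[Proof of Theorem~\ref{t:r}(a)]
This is a known martingale estimate; compare \cite[Lemma 8.1]{DIPTV}. Let $\lambda=2^b$, and take the trees of Lemma~\ref{l:stop} with $\phi(t)=\psi(t)=t$. The energy $e(I)=|I|^{-1}(\int_If)^2$ has increments $\av{f,h_I}^2$, where $h_I$ are the $L^2$ normalized Haar functions. By \eqref{e:tree}, the function $f_Q=\sum_{I\in\mathcal T_Q}\av{f,h_I}h_I$ satisfies $\|f_Q\|_2^2\le64|Q|\av f_Q^2$.

Let $I_k(x)\in\D_{bk}$ contain $x$, and define $Q_k(x)\in\mathcal S$ by $I_k(x)\in\mathcal T_{Q_k(x)}$. The value of $u_k=T_{[\lambda^{k-1},\lambda^k)}f$ at $x$ is the mean of $f$ on $I_k(x)$ minus its mean on $I_{k-1}(x)$. Where $Q_{k-1}\ne Q_k$, we have $|u_k|\le4\av f_{Q_{k-1}}+4\av f_{Q_k}$. For fixed $x$, each $Q$ occurs in at most two such terms. Hence
\[
(S_\lambda f)^2\lesssim\sum_{Q\in\mathcal S}W_Q,\qquad
W_Q=\av f_Q^2\one_Q+\sum_{k\ge1}u_k^2\,\one_{\{Q_{k-1}=Q_k=Q\}}.
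\]
Where $Q_{k-1}=Q_k=Q$ we have $u_k=T_{[\lambda^{k-1},\lambda^k)}f_Q$, so $\int W_Q\lesssim|Q|\av f_Q^2$. Also, $W_Q$ is a nonnegative combination of indicators of members of $\mathcal T_Q$. So \eqref{e:stop} gives $\int W_Q|g|\le4\av g_Q\int W_Q$. By H\"older's inequality,
\[
\int W_Q^{r/2}|g|\le\Bigl(\int W_Q|g|\Bigr)^{r/2}\Bigl(\int_Q|g|\Bigr)^{1-r/2}\lesssim|Q|\av f_Q^r\av g_Q.
\]
Finally, $(S_\lambda f)^r\lesssim\sum_QW_Q^{r/2}$ and $\av f_Q\lesssim\av f_{Q,\psi_2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:r}(b)]
Let $g\ge0$, and let $F=\min(Sf,K)$ for a large constant $K$. Put $X=\int F^rg$, $u=(F^rg)^{1/r'}$ and $t=(rq)'$. Apply the bound of \S\ref{s:square} with the test function $F^{r-1}g=ug^{1/r}$, and then use H\"older's inequality twice. For some sparse $\mathcal S\subset\D$,
\begin{align*}
X&\lesssim\sum_{I\in\mathcal S}|I|\av f_{I,\psi_2}\av g_{I,q}^{1/r}\av u_{I,t}\\
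&\le\Bigl(\sum_{I\in\mathcal S}|I|\av f_{I,\psi_2}^r\av g_{I,q}\Bigr)^{1/r}\Bigl(\sum_{I\in\mathcal S}|I|\av u_{I,t}^{r'}\Bigr)^{1/r'}.
\end{align*}
Let $p=r'/t$. Then $p>1$ and $p'=1+(r-1)q'\le2q'$. The dyadic maximal operator $M_\D$ has norm at most $p'$ on $L^p$, and $(p')^p\le3p'$. So the last sum is at most
\[
2\|M_\D(u^t)\|_p^p\le2(p')^pX\lesssim q'X.
\]
Hence $X\lesssim(q')^{r-1}\sum_{I\in\mathcal S}|I|\av f_{I,\psi_2}^r\av g_{I,q}$. Take the supremum over $\mathcal S$ and let $K\to\infty$.
\end{proof}

\section{Lower Bounds on Sparse Forms}\label{s:lower}

\begin{proof}[Proof of \eqref{e:lower}]
We use the example of \cite{CCDLO}. Let $m$ be the indicator of $\{2^k:k\ge0\}$, let $N=\lceil q'\rceil$, and put
\[
f=2^N\one_{[0,2^{-N})},\qquad g=-2^N\one_{[1-2^{-N},1)}.
\]
Both $\widehat f(2^k)$ and $\widehat g(2^k)$ equal $1$ for $k<N$ and $0$ for $k\geq N$. So $\av{T_mf,g}=N\ge(q-1)^{-1}$. Also $\|f\|_q=\|g\|_q=2^{N/q'}\le4$. An interval meeting both supports has length at least $\frac12$, so $\av f_{I,q}\av g_{I,q}\le64$ for every $I$. Thus every sparse form is at most $64/c$.
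\end{proof}

Our last proof rests on two classical facts. A Walsh partial sum is a modulated martingale transform \cite{Paley}, and its norm on $L^\infty$ is large when the binary digits of its index alternate \cite{Fine}. In the Fourier setting the corresponding phenomenon is the linear growth in $p$ of the $L^p$ norm of the square function, found by Bourgain \cite{Bourgain}. The use of such growth rates to limit sparse exponents appears in \cite{BCDFPV}.

\begin{proof}[Proof of Theorem~\ref{t:r}(c)]
Let $N=\lfloor(q-1)^{-1}\rfloor$. It suffices to find $f,g$ with
\begin{equation}\label{e:goal}
|f|\le1,\qquad0\le g\le4^N,\qquad\int g=1,\qquad\av{(Sf)^r,g}\ge(2N/3)^r.
\end{equation}
Indeed, then $g^q\le4g$, so $\av g_{I,q}\le1+4\av g_I$. Let $M$ be the Hardy--Littlewood maximal operator. By its weak $(1,1)$ bound, every sparse $\mathcal S$ satisfies
\[
\sum_{I\in\mathcal S}|I|\av f_{I,\psi_2}^r\av g_{I,q}\lesssim\int_0^1(1+Mg)\lesssim1+\int_1^{4^N}\frac{dt}t\lesssim N.
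\]
Thus $\|S\|_{r,\psi_2,1}\ge\|S\|_{r,\psi_2,q}\gtrsim N^{r-1}\gtrsim(q-1)^{1-r}$. Letting $q\to1$ gives $\|S\|_{r,\psi_2,1}=\infty$.

\smallskip
\emph{The operator $S_2\circ T_m$.} Put
\[
\nu_k=1+4+\dots+4^k,\qquad m=\sum_{k\ge1}\one_{[4^k,\nu_k)}.
\]
Since $[4^k,\nu_k)$ is an initial segment of $B_{2k+1}$, we have $\|m\|_M\le2$. Let $u=(-1)^{j+1}$ on $[2^{-j-1},2^{-j})$ for $0\le j<2N$, and $u=-\frac13$ on $[0,4^{-N})$. By downward induction, the mean of $u$ on $[0,2^{-j})$ is $(-1)^{j+1}/3$ for $0\le j\le2N$. Therefore
\[
T_{B_{j+1}}u=\tfrac23(-1)^j\quad\text{on }[0,4^{-N}),\qquad0\le j<2N.
\]
Let $n=\nu_N$, $f_0=w_nu$ and $g_0=4^N\one_{[0,4^{-N})}$. We have $w_nw_l=w_{n\oplus l}$, where $\oplus$ adds binary digits modulo $2$. The spectrum of $u$ lies in $[0,4^N)$, so that of $f_0$ lies in $B_{2N+1}$. For $l<4^N$, we have $n\oplus l<n$ exactly when $l\neq0$ and the leading digit of $l$ is in an even position. Hence
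\[
T_{[4^N,n)}f_0=w_n\sum_{\substack{0\le j<2N\\ j\text{ even}}}T_{B_{j+1}}u,
\]
and this has modulus $2N/3$ on the support of $g_0$. Since $S_2T_mf_0=|T_{[4^N,n)}f_0|$, the pair $f_0,g_0$ satisfies \eqref{e:goal}.

\smallskip
\emph{The operator $S_\lambda$.} If $\lambda$ is not a power of $2$, then $\log_2\lambda$ is irrational, and its large multiples are dense modulo $1$. So there are integers $k,s\ge1$ with
\[
n-1<2^{-s}\lambda^k\le n.
\]
Extend all functions periodically, and put $f(x)=f_0(2^sx)$ and $g(x)=g_0(2^sx)$. As $w_l(2^sx)=w_{2^sl}(x)$, the frequencies of $f$ have the form $2^sl$ with $l\in B_{2N+1}$. All of them exceed $\lambda^{k-1}$, because $l\ge4^N>n/2$. Moreover, $2^sl<\lambda^k$ exactly when $l<n$. Consequently
\[
S_\lambda f(x)\ge\bigl|T_{[\lambda^{k-1},\lambda^k)}f(x)\bigr|=\bigl|(T_{[4^N,n)}f_0)(2^sx)\bigr|,
\]
and the pair $f,g$ satisfies \eqref{e:goal}.
\end{proof}

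\end{document}
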